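\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\eps}{\varepsilon}

\title{Asymptotic Tur\'an numbers for intersection graphs of boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine asymptotically the maximum number of edges in a $K_{t,t}$-free intersection graph of $n$ axis-parallel boxes in $\R^d$, for every fixed $d\geq 3$ and all $2\leq t=o(n)$. The answer is
$$(2+o(1))\,\delta\, n\left(\frac{\log (n/t)}{(d-2)\log\log (n/t)}\right)^{d-2},$$
where $\delta$ is the maximum density of a $(t-1)$-fold packing of translates of a simplex in $\R^{d-2}$. In particular, for $K_{2,2}$-free intersection graphs of boxes in $\R^3$, the maximum is $(2+o(1))n\log n/\log\log n$.
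\end{abstract}

\maketitle

\section{Introduction}

By the theorem of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}, a $K_{t,t}$-free graph with $n$ vertices has $O_t(n^{2-1/t})$ edges. Geometric graphs often obey much stronger bounds. For instance, Fox and Pach \cite{FP} obtained a linear bound for intersection graphs of arcwise connected planar sets. This paper is about axis-parallel boxes in higher dimensions. Let $\ex_d(n,t)$ be the maximum number of edges in a $K_{t,t}$-free intersection graph of $n$ such boxes in $\R^d$. Throughout, $d\geq 3$ is fixed, and implicit constants depend only on $d$.

Tomon and Zakharov \cite{TZ} proved that $\ex_d(n,t)=O(tn(\log n)^{2d+3})$, and a similar bound was found independently by Basit, Chernikov, Starchenko, Tao and Tran \cite{BCSTT}. Chan and Har-Peled \cite{CH} then proved the bound $O(tn(\log n/\log\log n)^{d-1})$ for incidence graphs of points and boxes, and observed that a construction of Chazelle \cite{Ch} matches it. Chan, Keller and Smorodinsky \cite{CKS} extended this bound to intersections between two families of boxes. Their proof shows that only $O(tn(\log n)^{d-2})$ intersections are not witnessed by a vertex of one box lying in the other. In our setting no point lies in $2t$ boxes, so this gives $\ex_d(n,t)=O(tn(\log n)^{d-2})$. In the other direction, lifting Chazelle's construction by one dimension, as in \cite{TZ}, gives $\ex_d(n,2)=\Omega(n(\log n/\log\log n)^{d-2})$, see \cite[Lemma 5.3]{BCHST}. To our knowledge, these are the best published bounds.

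We close this gap and find the leading constant, which comes from a packing problem. Let $\Delta=\{x\in\R^D: x_i\geq 0,\ \sum x_i\leq 1\}$. A family of translates of $\Delta$ is an \emph{$f$-fold packing} if no point is interior to more than $f$ of them. Let $\delta_D(f)$ be the supremum of the densities of such packings.

\begin{theorem}\label{thm:main}
Let $d\geq 3$ be fixed, let $t\geq 2$, and put $N=n/t$. Then
$$\ex_d(n,t)=(2+o(1))\,\delta_{d-2}(t-1)\; n\left(\frac{\log N}{(d-2)\log\log N}\right)^{d-2}$$
as $N\to\infty$, uniformly in $t$.
\end{theorem}

This gives the order of magnitude in both $n$ and $t$. It gives an explicit constant whenever the packing density is known.

\begin{corollary}\label{cor:main}
Let $t\geq 2$, $N=n/t\geq 16$ and $L=\log N/\log\log N$. Then $\ex_d(n,t)=\Theta(tnL^{d-2})$. Moreover, as $N\to\infty$,
$$\ex_3(n,t)=(2+o(1))(t-1)nL\qquad\text{and}\qquad \ex_4(n,t)=(1+o(1))\frac{(t-1)^2}{2t-1}\,nL^2.$$
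If both $t$ and $N$ tend to infinity, then $\ex_d(n,t)=(2+o(1))\,tn\,(L/(d-2))^{d-2}$ for every $d\geq 3$.
\end{corollary}

We do not evaluate the density in the remaining cases. Already for $d=5$ and $t=2$, it is the translative packing density of the tetrahedron.

The factor $2$ in Theorem \ref{thm:main} appears because a box can play the role of a point in two incidence configurations at once, using two opposite corners. For the upper bound, we first show that almost every intersection has one of two simple shapes. We then turn the intersections at a given box into translates of a simplex, and show that locally they form two packings.

Like \cite{CKS}, we reduce the dimension using dyadic decompositions. The only external ingredient in the proof of Theorem \ref{thm:main} is the following pair of linear bounds.

\begin{theorem}[Chalermsook, Orgo and Zarsav \cite{COZ}]\label{thm:linear}
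A $K_{t,t}$-free bipartite graph on $n$ vertices has $O(tn)$ edges in each of the following cases.
\begin{enumerate}
\item[(i)] One side consists of horizontal segments in the plane, the other of vertical segments, and adjacency is intersection.
\item[(ii)] Both sides consist of points of $\R^3$, and a point $x$ of the first side is adjacent to a point $y$ of the second if and only if $x\leq y$ coordinatewise.
\end{enumerate}
\end{theorem}

The graphs in (ii) are those of Ferrers dimension at most three. Part (i) was also proved by Hunter, Milojevi\'c, Sudakov and Tomon \cite{HMST}.

\section{Simplex packings and the construction}

From now on $D=d-2$, and $|x|$ denotes the sum of the coordinates of $x$. As is standard, $\delta_D(f)$ does not change if we allow repeated translates or consider only periodic packings. Repeating a cube periodically, we see that an $f$-fold packing of translates of $u\Delta$ inside a cube of side $\ell$ has at most
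\begin{equation}\label{eq:cube}
\delta_D(f)\,D!\,(\ell/u)^D
\end{equation}
members. Also,
\begin{equation}\label{eq:delta}
f/D!\leq \delta_D(f)\leq f\qquad\text{and}\qquad \lim_{f\to\infty}\delta_D(f)/f=1.
\end{equation}
For the first inequality, take $f$ copies of $\Z^D+\Delta$. For the limit, note that for an integer $u$, the family $\Z^D+u\Delta$ is a $\binom{u+D}{D}$-fold packing of density $u^D/D!$.

As in \cite{Ch}, we start from an evenly distributed point set and boxes of equal volume. The point set we use is due to Faure \cite{F}, and encoding an interval by a quadrant is an idea found in \cite{TZ}.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Fix a prime $q\geq d$, and let $h=\lfloor\log_q(N/\log N)\rfloor$ and $U=\lceil D\log_q h\rceil$. Given a polynomial $F\in\mathbb{F}_q[X]$ of degree less than $h$ and $i\in[d]$, write $F=\sum_{s<h}F_{i,s}(X-i)^s$ with $F_{i,s}\in\{0,\dots,q-1\}$, and set
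$$y_i=\sum_{s<h}F_{i,s}q^{-s-1}+\tfrac12q^{-h}.$$
This defines a set $Y\subset[0,1]^d$ of $q^h$ points. A \emph{$q$-adic box with depths} $s_1,\dots,s_d\leq h$ is a product of intervals $[m_iq^{-s_i},(m_i+1)q^{-s_i}]\subset[0,1]$ with $m_i\in\Z$. If $\sum s_i\geq h$, such a box contains at most one point of $Y$. Indeed, the difference of the polynomials of two of its points is divisible by $\prod_i(X-i)^{s_i}$.

Take a nearly optimal periodic $(t-1)$-fold packing of translates $x+(U+D+1)\Delta$. By averaging, we can shift it so that at least $(1-o(1))\delta_D(t-1)(h/U)^D$ of the vectors $x$ lie in $(h-2U-D)\Delta$. Replace each of these by the vector $\kappa$ with $\kappa_i=\lfloor x_i\rfloor+1$, and let $P$ be the resulting multiset. Then $|\kappa|\leq h-2U$, and $\kappa+U\Delta$ lies in the interior of $x+(U+D+1)\Delta$. Hence no point belongs to $t$ of the closed simplices $\kappa+U\Delta$. Comparing volumes, $|P|\leq(t-1)(h/U)^D$.

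For every $\kappa\in P$ and $\sigma\in\{d-1,d\}$, take all $q$-adic boxes with depths $\kappa$ in the first $D$ coordinates, depth $h-U-|\kappa|$ in coordinate $\sigma$, and depth $0$ in the remaining coordinate. We get $2|P|q^{h-U}=o(tq^h)$ boxes, and each point of $Y$ lies in exactly $2|P|$ of them.

We claim that any $t$ of these boxes share at most one point of $Y$. If they share a point of $Y$, they come from different pairs $(\kappa,\sigma)$, and their intersection is a $q$-adic box. If both values of $\sigma$ occur, the depths of the intersection sum to at least $(h-U)+U=h$. Otherwise, let $\bar\kappa$ be the coordinatewise maximum of the $t$ vectors $\kappa$. It lies outside one of the simplices $\kappa+U\Delta$, so $|\bar\kappa|-|\kappa|>U$ for this $\kappa$. The depths then sum to at least $|\bar\kappa|+h-U-|\kappa|>h$. This proves the claim. Therefore, if we repeat every point $t-1$ times, the incidence graph is $K_{t,t}$-free.

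To realize it as an intersection graph, replace the point $y$ by the box
$$\{(y_1,\dots,y_D)\}\times[-1-y_d,\,1+y_{d-1}]\times[-2+y_d,\,2-y_{d-1}].$$
If one of our $q$-adic boxes projects to $Z$ in the first $D$ coordinates and to $[\alpha,\beta]$ in coordinate $\sigma$, replace it by
$$Z\times\{(1+\alpha,\,2-\beta)\}\ \text{ if }\sigma=d-1,\qquad Z\times\{(-1-\alpha,\,-2+\beta)\}\ \text{ if }\sigma=d.$$
The two new boxes meet exactly when $(y_1,\dots,y_D)\in Z$ and $\alpha\leq y_\sigma\leq\beta$. None of the comparisons involved is an equality, so small translations preserve these intersections and non-intersections. Translate the boxes of the first kind by distinct tiny amounts in coordinate $1$, and those of the second kind in coordinate $d$. Then boxes of the same kind are disjoint.

The resulting intersection graph has $(1+o(1))(t-1)q^h=o(n)$ vertices and $2|P|(t-1)q^h$ edges. Taking disjoint copies and adding isolated boxes, we get $\ex_d(n,t)\geq(2-o(1))|P|n$. Finally, $h/U=(1+o(1))\log N/(D\log\log N)$.
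\end{proof}

\section{Dyadic intervals, plates and corners}

Fix $n$ boxes whose intersection graph is $K_{t,t}$-free, and write $A_i$ for the projection of a box $A$ to the $i$-th axis. After enlarging the boxes slightly, we may assume that all endpoints on each axis are distinct. From now on, let $h=\lceil\log_2(2+2n/t)\rceil$.

Cut each axis, avoiding the endpoints, into $2^h$ intervals containing at most $t$ endpoints each. These are the \emph{leaves} of a complete binary tree, in which a \emph{node of height $k$} is a union of $2^k$ consecutive leaves. A node of height greater than $h$ will mean the root. Let $\nu_i(A)$ be the smallest node containing $A_i$, and let $a_i(A)$ be its height. Put
$$\rho=\lceil(\log h)^{3d}\rceil\qquad\text{and}\qquad g=\lceil h/\rho\rceil.$$

Let $e=(A,B)$ be an oriented edge. Say that $e$ \emph{covers} coordinate $i$ if there is a node $\pi_i(e)$ of height at least $a_i(A)+2g$ such that $A_i\subset\pi_i(e)\subset B_i$.
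\begin{itemize}
\item The edge $e$ is a \emph{plate with normal $j$} if it covers every $i\neq j$, and an endpoint $z_j(e)$ of $B_j$ lies in $A_j$.
\item The edge $e$ is a \emph{corner with pair $S$}, where $|S|=2$, if it covers every $i\notin S$, and the following holds for both $i\in S$. An endpoint $z_i(e)$ of $B_i$ lies in $A_i$, and some node of height $a_i(A)-g$ contains both $z_i(e)$ and an endpoint of $A_i$.
\end{itemize}
The goal of this section is the following.

\begin{theorem}\label{thm:structure}
All but $o(tn(h/\log h)^D)$ edges can be oriented so that they become plates or corners. Moreover, the nodes $\pi_i(e)$ can be chosen so that the edges $e=(A,B)$ give only $n(\log h)^{O(1)}$ distinct tuples $(B,(\pi_i(e))_i)$.
\end{theorem}

We need some notation. To \emph{describe} an edge $e=(A,B)$ in coordinate $i$, we call one of its boxes \emph{outer} and the other \emph{inner}. We also choose two \emph{active} endpoints, the left endpoint of one of $A_i,B_i$ and the right endpoint of the other. We require that the active endpoint of the inner interval lies in the outer interval. We also require that the active endpoints lie in different leaves, but in the same child of $\nu_i(O)$, where $O$ is the outer box. Let $\lambda_i(e)$ be the smallest node containing both active endpoints, and let $k_i=k_i(e)$ be its height. Let $\pi_i(e)$ be the child of $\lambda_i(e)$ containing the inner active endpoint. Note that $\pi_i(e)\subset O_i$.

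Suppose that $\nu_i(A)\subsetneq\nu_i(B)$ and no leaf contains endpoints of both intervals. Then there is a \emph{standard} description, in which $B$ is outer. If $\nu_i(A)$ lies in the right child of $\nu_i(B)$, the left endpoint of $A_i$ and the right endpoint of $B_i$ are active, and symmetrically otherwise. If in addition $k_i<a_i(A)$, we may \emph{switch} the description, keeping the active endpoints and declaring $A$ outer.

A \emph{class} is a set $H$ of oriented edges, described in every coordinate, with the following properties. For each $i$, all edges agree on whether the first or the second box is outer, on which endpoints are active, and on the power of two $G_i$ satisfying
$$G_i\leq a_i(O)-k_i<2G_i.$$
Furthermore, each of the two boxes is outer in some coordinate. We always write $A$ for the first box and $B$ for the second. We view $H$ as a bipartite graph between two copies of our family. The intersection graph between these copies is $K_{2t,2t}$-free.

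Let $\beta_i=\beta_i(e)$ be the largest multiple of $\lceil G_i/2\rceil$ smaller than $a_i(O)$. It depends only on the outer box, takes $O(h/G_i)$ values, and satisfies
\begin{equation}\label{eq:beta}
k_i+\lfloor G_i/2\rfloor\leq\beta_i<k_i+2G_i.
\end{equation}
The \emph{block} of $e$ in coordinate $i$ is the node of height $\beta_i$ containing $\lambda_i(e)$. Either end of $e$ determines $\lambda_i(e)$ once $k_i$ is given, and determines the block once $\beta_i$ is given. Among the edges with a given outer box, $k_i$ takes at most $G_i$ values.

\begin{claim}\label{cl:count}
Let $H$ be a class and let $T,T'\subset[d]$ be disjoint. Let $M$ be the number of distinct tuples $(X,(k_i(e))_{i\in T},(\beta_i(e))_{i\in T'})$, where $X$ is an end of $e\in H$. Then $|H|=O(tM)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $|T|=d-2$, $T'=\emptyset$, and the two coordinates outside $T$ have different outer boxes;
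\item[(b)] $|T|=d-3$ and $|T'|=3$;
\item[(c)] $|T|=d-2$ and $|T'|=1$.
\end{enumerate}
In particular, $|H|=O(tnh^D)$.
\end{claim}

\begin{proof}
Partition $H$ according to the nodes $\lambda_i$ for $i\in T$ and the blocks for $i\in T'$. The parts have $O(M)$ vertices in total. Let $A$ and $B$ be any two vertices on opposite sides of one part. For $i\in T$, the intervals $A_i$ and $B_i$ meet, since one contains $\pi_i$ and the other has an endpoint in it. For $i\in T'$, they meet whenever the active left endpoint is smaller than the active right endpoint. In any other coordinate, they meet whenever the inner active endpoint lies in the outer interval.

The pairs satisfying these conditions form a $K_{2t,2t}$-free graph containing the part. In case (a), it is an intersection graph of horizontal and vertical segments. In cases (b) and (c), it is defined by three inequalities. Now apply Theorem \ref{thm:linear}.
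\end{proof}

\begin{claim}\label{cl:classes}
All but $O(tnh^{D-1})$ edges can be partitioned into $O((\log h)^d)$ classes with standard descriptions. In particular, $\ex_d(n,t)=O(tn(\log(2+n/t))^d)$ for all $n$ and $t$.
\end{claim}

\begin{proof}
Orient the edges arbitrarily, and discard the $O(tn)$ edges whose boxes have endpoints in a common leaf. For a remaining edge, the nodes $\nu_i(A)$ and $\nu_i(B)$ are nested. Call $i$ \emph{tied} if they are equal. In this case both intervals contain the point separating the children of this node. In the other coordinates, use the standard description.

Suppose that one box, say $B$, is outer in all untied coordinates. Then $B$ contains one of at most $3^d$ points determined by $A$. No point is in $2t$ boxes, so there are $O(tn)$ such edges.

Split the other edges having a tied coordinate into $O(1)$ sets, according to the tied coordinates, the outer boxes and the active endpoints. The proof of Claim \ref{cl:count}(a) does not use the numbers $G_i$, and it applies to each of these sets if we put $\lambda_i=\nu_i(A)=\nu_i(B)$ for tied $i$. This node is determined by either end, so we get $O(tnh^{D-1})$ edges. The remaining edges form $O((\log h)^d)$ classes.
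\end{proof}

The next observation is used twice. A similar argument appears in \cite{COZ}.

\begin{claim}\label{cl:mark}
In a family of intervals with a common point, mark the $s$ intervals with the largest right endpoints and the $s$ intervals with the smallest left endpoints. If an unmarked interval $I$ meets each of the intervals $J_1,\dots,J_{2s}$, then some $s$ marked intervals all meet the same $s$ intervals among $J_1,\dots,J_{2s}$.
\end{claim}

\begin{proof}
The common point cuts $I$ into two halves. Each half is contained in $s$ marked intervals, and one of the halves meets $s$ of the intervals $J_l$.
\end{proof}

Assume from now on that $h$ is large, and call a set of $O(tnh^D/\rho)$ edges \emph{negligible}. Given a class, by the pigeonhole principle we can choose $R=\rho^{(d+2)^s}$ with $0\leq s\leq d$ such that no $G_i$ lies in $(R,R^{d+2}]$. Thus $\rho\leq R\leq(\log h)^{O(1)}$. Call coordinate $i$ \emph{tight} if $G_i\leq R$, \emph{loose} if $G_i>R^{d+2}$, and \emph{huge} if $G_i\geq g$. Every coordinate is tight or loose, and huge coordinates are loose.

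\begin{claim}\label{cl:pattern}
A class $H$ is negligible in each of the following cases, and also with the roles of $A$ and $B$ exchanged.
\begin{enumerate}
\item[(i)] Three coordinates are huge.
\item[(ii)] Each of $A$ and $B$ is outer in at least two coordinates, not all of which are huge.
\item[(iii)] $B$ is outer in two loose coordinates $i,i'$, and $A$ is outer in $j$. In addition, either $j$ is loose, or $B$ is outer in a third coordinate which is not huge.
\end{enumerate}
Consequently, if $H$ is not negligible, then one of $A$ and $B$ is outer in $D$ tight coordinates.
\end{claim}

\begin{proof}
In case (i), Claim \ref{cl:count}(b) applies with $M=O(nh^{D-1}\rho^3)$. In case (ii), apply Claim \ref{cl:count}(a), choosing $T$ so that each box is outer in a coordinate of $T$ that is not huge. Then $M=O(ngh^{D-1})$.

For (iii), let $T=[d]\setminus\{i,i',j\}$ and partition $H$ according to $(\lambda_l)_{l\in T}$. Each vertex is in at most $h^{D-1}$ parts. Consider one part. For each $B$, the intervals $A_j$ of its neighbours have a common point. Mark them as in Claim \ref{cl:mark} with $s=2t$, and delete the corresponding edges at $B$. If $e=(A,B)$ survives, then fewer than $4t$ edges $e'=(A,B')$ of the part satisfy $B'_i\supset B_i$ and $B'_{i'}\supset B_{i'}$, as otherwise Claim \ref{cl:mark} gives a copy of $K_{2t,2t}$.

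Give each edge the index $(2\beta_i/G_i,\,2\beta_{i'}/G_{i'})\in\Z^2$. If the first entry for $e'$ exceeds that for $e$ by at least $5$, then $k_i(e')>\beta_i(e)+G_i/2\geq a_i(B)$ by \eqref{eq:beta}. Both $\pi_i(e')$ and $\nu_i(B)$ contain the active endpoint of $A_i$, so $B'_i\supset\pi_i(e')\supset B_i$. The same holds for $i'$. The indices lie on $O(h/R)$ lines of direction $(1,1)$. For each $A$ and each line, compare the surviving edges at $A$ with one of smallest index. After deleting fewer than $4t$ of them, at most five indices remain on the line.

Altogether we deleted a negligible set. Now apply Claim \ref{cl:count}(b) with $T'=\{i,i',j\}$. The vertices $A$ contribute $O(nh^D/R)$ to $M$. The vertices $B$ contribute $O(nh^D/G_j)$, and also $O(ngh^{D-1})$ if $B$ is outer in a coordinate of $T$ that is not huge. This proves (iii).

Finally, suppose that $H$ is not negligible. If both boxes are outer in at least two coordinates, then by (ii) we may assume that all coordinates in which $A$ is outer are huge. There are exactly two of them by (i), and the other $D$ coordinates are tight by (iii). So assume that $A$ is outer only in $j$. We are done unless two other coordinates are loose, in which case $j$ is tight by (iii). If $d=3$, this is what we need, as $D=1$. If $d\geq 4$, then (iii) shows that any third coordinate in which $B$ is outer is huge. Applying (iii) again, so are the first two, contradicting (i).
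\end{proof}

Consider a class from Claim \ref{cl:classes} which is not negligible. Reversing the edges and renumbering the coordinates if necessary, we may assume that $1,\dots,D$ are tight with $B$ outer. Denote the other two coordinates by $r$ and $j$, where $A$ is outer in $j$.

Suppose that $A$ is outer in both $r$ and $j$, and both are tight. Then $d=3$ by Claim \ref{cl:pattern}(ii), and we reverse the edges and renumber once more, so that $B$ is outer in $1$ and $r$. Next, whenever $B$ is outer in $r$, switch the description in coordinate $r$ for the edges with $k_r\leq a_r(A)-2g$. These edges form $O(\log h)$ new classes in which $r$ is huge, and we keep the same $R$ for them. After possibly exchanging the names of $r$ and $j$, we are left with $O((\log h)^{d+1})$ classes of the following two types.
\begin{itemize}
\item \emph{Type I.} $B$ is outer in $r$, $A$ is outer in $j$, and $k_r>a_r(A)-2g$ for every edge.
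\item \emph{Type II.} $A$ is outer in both $r$ and $j$, and $j$ is loose.
\end{itemize}
In both types, coordinates $1,\dots,D$ are tight and have the standard description with $B$ outer. Write $\kappa(e)=(k_1,\dots,k_D)$. At each $B$, this vector takes at most $R^D$ values. Apply Claim \ref{cl:count} with $T=[D]$, using (a) for Type I, and (c) with $T'=\{j\}$ for Type II. We find that every subset $H'$ of such a class satisfies
\begin{equation}\label{eq:star}
|H'|=O\big(t\,|\{(A,\kappa(e)):e=(A,B)\in H'\}|+tnh/R\big).
\end{equation}

The following claim is the main step. Its proof places the unwanted edges in regions so sparsely populated that the bound of Claim \ref{cl:classes} loses only a power of $\log h$ there.

\begin{claim}\label{cl:few}
Let $H$ be a class of Type I or II. After deleting a negligible set of edges, the number of distinct triples $(B,\kappa(e),k_r(e))$ is $O(nR^{D+3})$ for Type I, and $O(nh/R)$ for Type II.
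\end{claim}

\begin{proof}
For a vertex $X$ of $H$, let $w(X)\in\R^d$ be the point formed by its active endpoints. A \emph{cell} is a product of $d$ nodes. Call a cell \emph{small} if it contains $w(A)$ for at most $t^2h^{2d}$ edges $(A,B)\in H$. Let $Q_X(\kappa,x,y)$ be the cell containing $w(X)$ with heights $\kappa$ in the first $D$ coordinates, $x$ in coordinate $r$, and $y$ in coordinate $j$. For an edge $e=(A,B)$, we have
$$Q_A(\kappa,x,y)=Q_B(\kappa,x,y)\qquad\text{whenever}\qquad(\kappa,x,y)\geq(\kappa(e),k_r(e),k_j(e)).$$
Put $E_r(e)=Q_A(\kappa(e),\beta_r,k_j)$ and $E_j(e)=Q_A(\kappa(e),k_r,\beta_j)$.

\smallskip
\emph{Step 1. We may assume that $E_r(e)$ and $E_j(e)$ are small.} Call $e$ \emph{crowded} at an end $X$ if at least $th^D$ edges at $X$ have the same vector $(k_1,\dots,k_d)$ as $e$. Since $|H|=O(tnh^D)$, only $O(n)$ pairs of a vertex and a vector arise in this way. So the edges crowded at $A$ are negligible by \eqref{eq:star}, and we delete them. The edges crowded at $B$ give $O(n)$ triples, and we set them aside.

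Let $m\in\{r,j\}$, and consider the uncrowded edges with a given cell $E_m(e)$. As in Claim \ref{cl:count}, two of their vertices on opposite sides intersect as soon as they satisfy a single inequality $\phi(A)<\psi(B)$, which all these edges satisfy. Hence these edges contain no matching of size $4t$. Indeed, after ordering such a matching by $\phi$, the first $2t$ boxes $A$ would meet the last $2t$ boxes $B$. So $8t$ vertices cover these edges, and there are $O(t^2h^{D+1})$ of them. At most $(h+1)^d|H|/(t^2h^{2d})$ cells are not small. Thus $E_m(e)$ is small for all but $O(|H|/h)$ uncrowded edges, and we delete the exceptions.

\smallskip
\emph{Step 2. Deep edges are negligible.} Recall that $\beta_j$ depends only on $A$. Let $K_A(\kappa)$ be the largest $x\in\{0,\dots,h\}$ for which $Q_A(\kappa,x,\beta_j)$ is small, or $-1$ if there is none. This is a non-increasing function of $\kappa$. Call an edge $e=(A,B)$ \emph{deep} if
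$$K_A(\kappa(e))\geq k_r(e)+R^3.$$
Let $\mathbf 1=(1,\dots,1)$, and call $(A,\kappa)$ \emph{steep} if $K_A(\kappa)-K_A(\kappa+R^2\mathbf 1)\geq R^3/2$. The set $[h]^D$ is covered by $O(R^2h^{D-1})$ progressions with difference $R^2\mathbf 1$. For a given $A$, each of them has $O(h/R^3)$ steep terms. By \eqref{eq:star}, the edges for which $(A,\kappa(e))$ is steep are negligible.

Let $e=(A,B)$ be any other deep edge. Round the entries of $\kappa(e)$ up to multiples of $R^2$ to get $\kappa^*$, and round $K_A(\kappa^*)$ down to a multiple of $R^2$ to get $x^*$. Then $x^*\geq k_r+R^3/2-R^2\geq k_r$. Let $y^*\leq h$ be maximal such that $Q_A(\kappa^*,x^*,y^*)$ is small, and assign $e$ to this cell. As $y^*\geq\beta_j\geq k_j$, the cell equals $Q_B(\kappa^*,x^*,y^*)$, and $y^*$ is also maximal such that the latter is small.

So the assigned cell is determined by $(A,\kappa^*)$, and it is also determined by $(B,\kappa^*,x^*)$. At a given $B$, the vector $\kappa^*$ takes $O(1)$ values. Hence the edges at any vertex are assigned to $O(h^D/R^2)$ cells.

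The edges assigned to one cell form a graph with at most $t^2h^{2d}$ edges. Repeatedly removing vertices of degree less than $t$ leaves at most $2th^{2d}$ vertices. By the last part of Claim \ref{cl:classes}, the graph therefore has average degree $O(t(\log h)^d)$. Summing over the cells gives $O(tnh^D(\log h)^d/R^2)$ edges, which is negligible. Delete all deep edges that were not set aside.

\smallskip
\emph{Step 3. Counting the triples.} Fix $B$ and $\kappa$, and let $e=(A,B)$ and $e'=(A',B)$ be remaining uncrowded edges with $\kappa(e)=\kappa(e')=\kappa$. If $\beta_j(e)=\beta_j(e')$ and $k_r(e')\geq k_r(e)+R^3$, then $Q_A(\kappa,k_r(e'),\beta_j(e))=E_j(e')$ is small, so $e$ is deep. Hence $k_r$ takes at most $R^3$ values for each value of $\beta_j$. For Type II, this gives $O(nR^{D+3}h/G_j)=O(nh/R)$ triples.

For Type I, there is nothing to prove if $r$ is tight. If $r$ is loose, then $\beta_r$ is determined by $B$, and $\beta_r\geq k_r+R^3$ by \eqref{eq:beta}. If $\beta_j(e)\leq k_j(e')$, then $Q_A(\kappa,\beta_r,\beta_j(e))\subset E_r(e')$ is small, so again $e$ is deep. Therefore $\beta_j(e)>k_j(e')>\beta_j(e')-2G_j$ for all $e$ and $e'$. Thus $\beta_j$ takes $O(1)$ values, and there are $O(nR^{D+3})$ triples.
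\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Since $(\log h)^{d+1}/\rho=o((\log h)^{-D})$, we can afford to delete a negligible set from each class. Note that for $i\leq D$ we have $k_i>a_i(B)-2R>a_i(A)-2g$. Note also that if $B$ is outer in $i$ and $k_i>a_i(A)+2g$, then $\pi_i(e)$ witnesses that $e$ covers $i$.

Take a class of Type I and apply Claim \ref{cl:few}. For each $i\neq j$, delete the edges with $|k_i-a_i(A)|\leq 2g$. They are negligible: apply Claim \ref{cl:count}(a) with any $T$ such that $i\in T$ and $j\notin T$, for which $M=O(ngh^{D-1}+nR^{D+3})$. The remaining edges are plates with normal $j$, and they give $O(nR^{D+3})$ tuples $(B,(\pi_i)_{i\neq j})$.

Now take a class of Type II. If $r$ is not huge, apply Claim \ref{cl:few} and then Claim \ref{cl:count}(a) with $T=[d]\setminus\{1,j\}$. Here $M=O(ngh^{D-1}+nh/R)$, so the class is negligible. Thus we may assume that $r$ is huge, and in particular loose. Exchanging $r$ and $j$, we may also assume that $j$ is huge. By \eqref{eq:star}, the edges with $|k_i-a_i(A)|\leq 2g$ for some $i\leq D$ are negligible. The remaining edges are corners with pair $\{r,j\}$, and they give at most $nR^D$ tuples.
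\end{proof}

\section{Windows, charts and the upper bound}

To get the right constant, we need a lopsided version of a special case of Theorem \ref{thm:linear}(i).

\begin{claim}\label{cl:window}
Let $0<\eps<1$ and $f=\lfloor(1+\eps)(t-1)\rfloor$. Consider $m$ coloured horizontal segments or rays, any two of whose projections to the horizontal axis are nested or disjoint, together with some vertical segments. Join a vertical segment to a colour if it meets a horizontal member of that colour. If this graph is $K_{t,t}$-free, then we can delete $O(tm/\eps)$ edges so that every vertical segment has degree at most $f$.
\end{claim}

\begin{proof}
Let $s=\lfloor\eps(t-1)\rfloor+1$, so that $f+1=t-1+s$. Let $C$ consist of $t$ and of the numbers $1,1+s,1+2s,\dots$ not exceeding $t$. Then $|C|=O(1/\eps)$. Order the horizontal members so that a projection comes before its proper subsets. For a member $z$, consider $z$ and all earlier members whose projection contains that of $z$, and list them from bottom to top.

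For $c\in C$, form a \emph{window} in this list as follows, if possible. Start with $z$, extend downwards until $c$ colours are present, and then extend upwards until $t$ colours are present. Fewer than $t$ vertical segments meet all members of a window. Delete the edges joining these to the colour of $z$. Over all $z$ and $c$, we delete $O(tm/\eps)$ edges.

Suppose that a vertical segment $V$ is still joined to $f+1$ colours. Choose a member meeting $V$ in each of them, and let $z$ be the last of these in our order. All chosen members are in the list of $z$. The members of this list meeting $V$ form a consecutive run. Let $c'$ be the number of colours in the run from $z$ downwards, and let $c$ be the largest element of $C$ with $c\leq c'$. If $c=t$, the corresponding window lies in the run. Otherwise, stopping at $c$ colours loses at most $c'-c\leq s-1$ colours of the run, so at least $t$ remain. Again the window exists and lies in the run. In both cases, the edge from $V$ to the colour of $z$ was deleted, a contradiction.
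\end{proof}

In the construction, the position of a simplex was a vector of depths. In general, we have to replace depth by a cost that measures how fast the number of boxes drops as we descend in the trees.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
Put
$$\eps=\frac{1}{\log h},\qquad J=\log_2\frac1\eps,\qquad W=\lceil\sqrt h\rceil,\qquad U=\big\lfloor D\log_2h-\sqrt{\log h}\big\rfloor,$$
and $f=\lfloor(1+\eps)(t-1)\rfloor$. Either $f=t-1$ or $t>\log h$, so $\delta_D(f)=(1+o(1))\delta_D(t-1)=\Theta(t)$ by \eqref{eq:delta}. Also, $h/U=(1+o(1))\log N/(D\log\log N)$. Start with the plates and corners given by Theorem \ref{thm:structure}. It is enough to delete $o(tn(h/\log h)^D)$ of them so that each box $A$ is the first box of at most
\begin{equation}\label{eq:goal}
(2+o(1))\,\delta_D(f)\,(h/U)^D
\end{equation}
remaining edges. Below, an edge \emph{at} $A$ is one whose first box is $A$.

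\smallskip
\emph{Step 1. Groups and bundles.} If $(A,B)$ and $(A,B')$ are plates with different normals, then $B$ meets $B'$, because in each coordinate one of them contains $A_i$ and the other meets it. So at most one normal occurs $t$ or more times at $A$. After deleting $O(tn)$ edges, all plates at $A$ have the same normal. Divide the boxes $A$ into $O(\rho^d)$ \emph{groups} according to this normal (chosen arbitrarily if there are no plates) and the numbers $a_i^*=g\lceil a_i(A)/g\rceil$, $i\in[d]$.

We treat the edges at each group $\mathcal A$ separately, numbering the coordinates so that its normal is $d$. Let $c_i(A)$ be the node of height $a_i^*$ containing $A_i$. If an edge $e$ at $A$ covers $i$, then $\pi_i(e)$ is at least $g$ levels above $c_i(A)$.

For a plate, set $S(e)=\{d-1,d\}$. For a corner, let $S(e)$ be its pair, and let $j=\max S(e)$. Call the corner \emph{upper} if $z_j(e)$ shares a node of height $a_j(A)-g$ with the right endpoint of $A_j$, and \emph{lower} otherwise. A \emph{bundle} is a maximal set of edges at one group having the same $B$, the same kind (plate, upper or lower), the same $S(e)$, and the same nodes $\pi_i(e)$ and points $z_i(e)$. By Theorem \ref{thm:structure}, there are $n(\log h)^{O(1)}$ bundles over all groups. In a bundle of corners, the nodes $c_i(A)$ with $i\in S(e)$ are also fixed, as they contain $z_i(e)$.

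Call a plate $e$ at $A$ \emph{exposed} if fewer than $2t$ plates $e'$ at $A$ satisfy $\pi_i(e')\supset\pi_i(e)$ for all $i\leq D$. The height vectors of $(\pi_1,\dots,\pi_D)$ lie on $O(h^{D-1})$ lines of direction $\mathbf 1$. Each line carries fewer than $2t$ exposed plates at $A$, as we see by considering the lowest one. Delete all $O(tnh^{D-1})$ exposed plates at once.

\smallskip
\emph{Step 2. Charts.} For a sequence $\omega=(\omega_1,\dots,\omega_m)$, where $\omega_i$ is a node on the $i$-th axis, let $\mu(\omega)$ be the number of $A\in\mathcal A$ with $A_i\subset\omega_i$ for all $i\leq m$. When $\mu(\omega)>0$, define the \emph{cost} $I(\omega)$ as follows. The empty sequence has cost $0$, and appending a root does not change the cost. If $\omega'$ arises from $\omega$ by replacing the last node with one of its children, then
$$I(\omega')=I(\omega)-\log_2\left(\eps+(1-2\eps)\frac{\mu(\omega')}{\mu(\omega)}\right).$$
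Each such step costs between $\eps$ and $J$, and at most $\log_2(\mu(\omega)/\mu(\omega'))+O(\eps)$. Hence
\begin{equation}\label{eq:cost}
I(\omega)\leq(1+O(\eps))h\qquad\text{whenever }\mu(\omega)\geq t.
\end{equation}
Moreover, the values of $2^{-I}$ at the two children sum to at most its value at the parent. Call a sequence a \emph{checkpoint} if its last node is a root, or if its last step \emph{crosses} a multiple of $W$, meaning that the cost passes from below this multiple to at least this multiple.

Let $e$ be an edge at $A$, and let $S=S(e)$. Define $\omega_1,\omega_2,\dots$ in turn, up to the largest index outside $S$. For $i\in S$, let $\omega_i=c_i(A)$. For $i\notin S$, let $\omega_i$ be the smallest node containing $\pi_i(e)$ for which $(\omega_1,\dots,\omega_i)$ is a checkpoint. The pair $(S,\omega)$ is the \emph{chart} of $e$. It depends only on the bundle of $e$. Delete the edges whose chart has $\mu(\omega)<t$. This removes fewer than $t$ edges from each bundle.

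We claim that the remaining edges at $A$ have at most
\begin{equation}\label{eq:charts}
(1+o(1))\frac{(h/W)^D}{D!}
\end{equation}
distinct charts, counting all pairs $S$ together. First consider the charts in which no $\omega_i$ with $i\notin S$ is a root. Record the multiples of $W$ crossed at these $D$ checkpoints. They form a strictly increasing sequence, and this sequence determines the chart. Indeed, descend along the first axis towards $c_1(A)$. Move to the root of the next axis as soon as the next recorded multiple is crossed, in which case $1\notin S$, or else upon reaching $c_1(A)$, in which case $1\in S$. Continue in this way until all recorded multiples are used. By \eqref{eq:cost}, the number of possible records is at most \eqref{eq:charts}. Any other chart is determined by $S$, the positions of the roots, and at most $D-1$ multiples of $W$. There are $O((h/W)^{D-1})$ of these, which proves the claim.

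\smallskip
\emph{Step 3. Simplices.} Fix a chart $(S,\omega)$, and index the coordinates of $\R^D$ by $[d]\setminus S$. For $i\notin S$ and a node $\theta\subset\omega_i$, put
$$I_i(\theta)=I(\omega_1,\dots,\omega_{i-1},\theta)-I(\omega_1,\dots,\omega_i).$$
To an edge $e$ with this chart, assign the point $p(e)=(I_i(\pi_i(e)))_{i\notin S}$. By the choice of the checkpoints, $p(e)\in[0,W)^D$.

Fix $v\in\Z^D$, and consider the edges $e=(A,B)$ of the chart with $v\in p(e)+U\Delta$. For $i\notin S$, let $\theta_i$ be the largest node with $A_i\subset\theta_i\subset\omega_i$ and $I_i(\theta_i)\geq v_i$. It exists because the descent from $\pi_i(e)$ to $c_i(A)$ costs at least $\eps g>U$. We have $\theta_i\subset\pi_i(e)$ and $I_i(\theta_i)\leq v_i+J$. Given the chart and $v$, the tuple $\theta=(\theta_i)_{i\notin S}$ depends only on $A$. Let $E(v,\theta)$ be the set of the edges under consideration that have the tuple $\theta$.

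For the edges of one bundle, the distinct nodes $\theta_i$ are disjoint subsets of $\pi_i(e)$. Their values of $2^{-I_i}$ thus sum to at most $2^{-p_i(e)}$, so there are at most $2^{v_i-p_i(e)+J}$ of them. At most $(U+1)^D$ vectors $v$ are relevant to a bundle. Hence every bundle meets at most
\begin{equation}\label{eq:sets}
(U+1)^D\,2^{U+DJ}=2^U(\log h)^{O(1)}
\end{equation}
of the sets $E(v,\theta)$.

\smallskip
\emph{Step 4. Removing overlaps.} Suppose that $E=E(v,\theta)$ meets $m$ bundles. We show that after deleting $O(tm/\eps)$ edges of $E$, the following hold for every $A$:
\begin{enumerate}
\item[(i)] at most $f$ plates, at most $f$ upper corners and at most $f$ lower corners of $E$ remain at $A$;
\item[(ii)] a plate and a corner of $E$ do not both remain at $A$.
\end{enumerate}
If $A$ is any first box and $B$ is any second box occurring in $E$, then $A_i\subsetneq\theta_i\subset B_i$ for all $i\notin S$. So $A\neq B$, and they intersect as soon as they do in the two coordinates of $S$.

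For plates, represent a bundle by the horizontal segment $\pi_{d-1}\times\{z_d\}$ with colour $B$. Represent $A$ by $\{x\}\times A_d$, where $x$ is any point of $A_{d-1}$. If these segments meet, then $A$ meets $B$, and every plate of $E$ gives such a meeting. So Claim \ref{cl:window} gives (i) for plates.

For upper corners, let $S=\{i,j\}$ with $i<j$, and let $x(A)$ be the right endpoint of $A_j$. Let $\tau$ be the node of height $a_j^*-g$ containing $x(A)$. Since $a_j(A)-g\leq a_j^*-g<a_j(A)$, this node contains $z_j(e)$ and lies to the right of the left endpoint of $A_j$. In particular, $\tau$ is determined by $A$ and also by the bundle, so we may treat each $\tau$ separately. Represent a bundle by the ray $[z_j,\infty)\times\{z_i\}$ with colour $B$, and represent $A$ by $\{x(A)\}\times A_i$. These meet exactly when $z_i\in A_i$ and $z_j\in A_j$, so Claim \ref{cl:window} applies again. Lower corners are symmetric.

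For (ii), we may assume that $S=\{d-1,d\}$. For each bundle of corners, the intervals $A_d$ of its edges in $E$ contain $z_d$. Mark them as in Claim \ref{cl:mark} with $s=t$, and delete the corresponding edges. Suppose that a corner at $A$ survives, and $E$ also contains a plate at $A$. This plate was not exposed. So there are $2t$ boxes $B'$ meeting $A$ such that $B'_i\supset\theta_i$ for $i\leq D$, and $B'_{d-1}\supset c_{d-1}(A)$. Every marked box $A'$ of the bundle of the corner has $A'_i\subset\theta_i$ for $i\leq D$, and $A'_{d-1}\subset c_{d-1}(A)$. Now Claim \ref{cl:mark} gives a copy of $K_{t,t}$, a contradiction.

\smallskip
\emph{Step 5. Conclusion.} Perform these deletions for all groups, charts, $v$ and $\theta$. By \eqref{eq:sets}, we lose at most $tn2^U(\log h)^{O(1)}=o(tn(h/\log h)^D)$ edges.

Fix $A$ and a chart. Split the remaining edges at $A$ with this chart into two families, one formed by the plates and the upper corners, the other by the lower corners. By (i) and (ii), in each family every point of $\Z^D$ lies in at most $f$ of the simplices $p(e)+U\Delta$. Rounding up the coordinates of a point of $p(e)+(U-D)\Delta$ gives an integer point of $p(e)+U\Delta$. Therefore, in each family the simplices $p(e)+(U-D)\Delta$ form an $f$-fold packing, and they lie in $[0,W+U]^D$. By \eqref{eq:cube} and \eqref{eq:charts}, the number of remaining edges at $A$ is at most
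$$(1+o(1))\frac{(h/W)^D}{D!}\cdot 2\,\delta_D(f)\,D!\left(\frac{W+U}{U-D}\right)^D=(2+o(1))\,\delta_D(f)\left(\frac hU\right)^D.$$
This is \eqref{eq:goal}.
\end{proof}

It remains to deduce the corollary.

\begin{proof}[Proof of Corollary \ref{cor:main}]
For large $N$, the order of magnitude follows from Theorem \ref{thm:main} and \eqref{eq:delta}. For bounded $N$, we have $n^2=O(tn)$, while a grid of segments realizes $K_{t-1,n-t+1}$, which has $\Omega(tn)$ edges. The explicit formulas follow from $\delta_1(f)=f$, from the theorem of Sriamorn \cite{S} that $\delta_2(f)=2f^2/(2f+1)$, and from the limit in \eqref{eq:delta}.
\end{proof}

\end{document}
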